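\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Dih}{\operatorname{Dih}}
\newcommand{\Arc}{\operatorname{Arc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\down}{^{\downarrow}}

\title{Strict circular seriation from four landmarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Circular seriation asks for the arrangements of $n$ objects around a circle
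that agree with their pairwise dissimilarities. Armstrong, Guzm\'an and Sing
Long proved that for strict circular Robinson dissimilarities all such
arrangements can be found in $\Oh(n^2)$ time. We give a short proof of this
theorem. First, we sort the objects by their dissimilarity to any one of them,
take the first two and the last two as landmarks, and assign each object to its
nearest landmark. Second, we show in two paragraphs that this leaves only two
candidate arrangements, which can be tested directly. Finally, we use the same
argument to recover the $\Oh(n\log n)$ bound of Carmona, Chepoi, Naves and
Pr\'ea, and to strengthen the known $\Oh(\log(n)/n)$ Kendall-tau rate for random
samples to an exponential one.
\end{abstract}

\section{Introduction}

In seriation one is given a table of dissimilarities between $n$ objects and has
to put the objects in an order that keeps similar ones close together. The
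problem originates in the dating of archaeological deposits \cite{robinson}.
When the hidden parameter is periodic, as is the angle of a tomographic
projection \cite{coifman}, the objects should be placed on a circle. One then
expects that, going once around the circle from any object, the dissimilarity to
that object first rises and then falls. The dissimilarity is called \emph{strict
circular Robinson} if some arrangement makes this happen with strict
monotonicity on both slopes. The main theorem of Armstrong, Guzm\'an and Sing
Long \cite[Section~5.4]{ags} states that a $PQ$-tree representing all such
arrangements can be computed in $\Oh(n^2)$ time.

\subsection{Our contributions}

Our first contribution is a simpler proof of this theorem
(Theorem~\ref{thm:main} and Corollary~\ref{cor:tree}). Sort the objects by their
dissimilarity to a fixed one. In any solution the first two objects of the list
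are adjacent, and so are the last two. Cutting the circle at these two places
leaves two paths, each ordered as in the list. Every object lies on the same
path as the nearest of the four cut ends. The only thing left to decide is how
the four ends are paired, and there are two possibilities. The argument uses
nothing but a one-line lemma on nearest points, and ties require no special
treatment.

Our second contribution is to show that the same picture yields the other known
guarantees. If a solution is known to exist, all solutions can be found in
$\Oh(n\log n)$ time (Corollary~\ref{cor:fast}). In the sampling model of
\cite{ags}, the true arrangement is the only solution except with exponentially
small probability (Theorem~\ref{thm:random}), which implies the Kendall-tau rate
proved there. All proofs are self-contained.

\subsection{Related work}

\paragraph{Linear seriation.}
Linear Robinson dissimilarities were recognized in cubic time by Chepoi and
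Fichet \cite{cf} and in quadratic time by Pr\'ea and Fortin \cite{pf}, who use
the $PQ$-trees of Booth and Lueker \cite{bl}. The strict linear case is much
easier: sorting the row of a farthest neighbour gives the only candidate; see,
for instance, \cite[Lemma~3]{tt}. Our algorithm is a circular counterpart of
this observation. The idea of consuming an unknown axis from its two ends is
familiar from the recognition of single-peaked preferences \cite{elo}.

\paragraph{Circular seriation.}
The four-point condition used here goes back to Brucker and Osswald \cite{bo}.
Spectral methods are studied in \cite{coifman,rka}, and Peters and Lackner
\cite{pl} solve the related problem of recognizing rankings that are
single-peaked on a circle. The algorithm of \cite{ags} merges nearest neighbours
recursively, stores the resulting arcs in $Q$-trees, and orients them with
several subroutines whose cost is amortized over the recursion. That paper also
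shows that there is at most one non-trivial solution, and it contains versions
of our Lemma~\ref{lem:near}.

The closest work, and the simplest earlier proof that we know, is that of
Carmona, Chepoi, Naves and Pr\'ea \cite{ccnp}, who call these dissimilarities
\emph{strict quasi-circular Robinson}. They find a solution in $\Oh(n\log n)$
time, verify it in $\Oh(n^2)$ time, and show that there are at most two
solutions up to symmetry. Starting from a point and a farthest neighbour,
sorting by dissimilarity, and verifying at the end are ideas of theirs that we
keep. Their algorithm divides the points according to which of the two initial
points is nearer, treats separately the case of an equidistant point, splits the
parts further by means of metric intervals, and runs a procedure to match the
orientations of the parts. Its correctness rests on a preparatory study of these
sets and of farthest neighbours. What is new here is the assignment to four
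landmarks, which replaces all of these steps and their analysis.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:problem} states the
problem. Section~\ref{sec:algorithm} contains the algorithm and the whole proof
of the main theorem. Section~\ref{sec:random} treats random samples. The two
supplementary results are proved in Appendix~\ref{app:proofs}.

\section{Preliminaries}\label{sec:prelim}

Let $\X$ be a set of $n$ points. A \emph{dissimilarity} is a symmetric function
$\dd:\X^2\to[0,\infty)$ that vanishes on the diagonal. It is given as a matrix
$D$ whose entries can be read and compared in constant time. A point of
$S\subset\X$ is \emph{nearest to $y$} if it minimizes $\dd(y,\cdot)$ over $S$.

The dihedral group $\Dih_n$ acts on the orderings of $\X$ by cyclic shifts and
reversal. We call an orbit a \emph{cycle}, and view it as an undirected cycle
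graph $C$ on $\X$. Removing a point $y$ from $C$ leaves a path, denoted by
$C-y$. For $n\le3$ there is only one cycle, so we assume $n\ge4$.

A \emph{$Q$-tree} is a rooted ordered tree whose leaves are the points of $\X$;
it is a $PQ$-tree with $Q$-nodes only. The set $S(\mathcal T)$ consists of the
left-to-right orderings of the leaves that can be obtained from $\mathcal T$ by
reversing the children of any set of internal nodes.

\section{The strict circular seriation problem}\label{sec:problem}

\begin{definition}[The strict circular Robinson property \cite{ags}]
A cycle $C$ is \emph{consistent} with $\dd$ if
\begin{equation}\label{eq:rob}
  \dd(y,q)>\min\{\dd(y,p),\dd(y,r)\}
\end{equation}
whenever $y,p,q,r$ are distinct and occur in this order around $C$, that is,
whenever $q$ lies strictly between $p$ and $r$ on the path $C-y$. The
dissimilarity is \emph{strict circular Robinson} if it has a consistent
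cycle.\footnote{Equivalently, $\dd(y,\cdot)$ is strictly unimodal along $C-y$
for each $y$. Including the diagonal entry in this unimodal sequence only adds
the requirement that the off-diagonal entries be positive, which does not depend
on $C$.}
\end{definition}

The \emph{Robinson orderings} are the orderings of $\X$ whose cycle is
consistent, and $\Sol(D)$ is the set of all of them. The strict circular
seriation problem is to determine $\Sol(D)$, or equivalently to list the
consistent cycles.

\section{An optimal algorithm from four landmarks}\label{sec:algorithm}

We first record two immediate consequences of \eqref{eq:rob}. One will produce
the candidates, and the other will test them.

\subsection{Preliminaries part I: nearest points}

Let $C$ be a cycle, $y\in\X$, and $\emptyset\ne S\subset\X\setminus\{y\}$. We
say that the first and the last point of $S$ on the path $C-y$ \emph{flank $y$
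in $S$}. These are the points of $S$ that one meets first when leaving $y$ in
either direction.

\begin{lemma}\label{lem:near}
If $C$ is consistent, then every point of $S$ nearest to $y$ flanks $y$ in $S$.
\end{lemma}

\begin{proof}
Any other point of $S$ lies strictly between the two flanking points on $C-y$,
so by \eqref{eq:rob} it is farther from $y$ than one of them.
\end{proof}

\subsection{Preliminaries part II: testing a cycle}

A triple $(p,q,r)$ of consecutive points of a cycle \emph{passes} if
\eqref{eq:rob} holds for all $y\notin\{p,q,r\}$. This takes $\Oh(n)$ time to
check.

\begin{lemma}\label{lem:test}
A cycle is consistent if and only if its $n$ consecutive triples pass.
\end{lemma}

\begin{proof}
Necessity is clear. Suppose that \eqref{eq:rob} fails for some $y,p,q,r$. Among
the points strictly between $p$ and $r$ on $C-y$, let $m$ be nearest to $y$.
Then $\dd(y,m)\le\dd(y,q)\le\min\{\dd(y,p),\dd(y,r)\}$. Hence neither of the two
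points adjacent to $m$ is nearer to $y$ than $m$ is, and the triple centred at
$m$ does not pass.
\end{proof}

\subsection{The landmark algorithm}

Algorithm~\ref{alg} begins by sorting the points into a list
$x_0,\dots,x_{n-1}$. For $P\subset\X$, we write $P\up$ and $P\down$ for the
points of $P$ in increasing and in decreasing order of their indices in this
list, and we define the cycle\footnote{Such cycles are known as pyramidal tours
in the literature on the travelling salesman problem \cite{gls}.}
\[
  C(P)=\big(P\up,\ (\X\setminus P)\down\big).
\]
All ties in the algorithm are broken arbitrarily.

\begin{algorithm}[ht]
\caption{\texttt{Landmark Seriation}}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} A dissimilarity $\dd$ on $\X$.
\STATE Pick any $x_0\in\X$, and sort the other points so that
  $\dd(x_0,x_1)\le\dots\le\dd(x_0,x_{n-1})$.
\STATE Let $(a,a',b,b')=(x_0,x_1,x_{n-2},x_{n-1})$ be the \emph{landmarks}, and
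  $\Lambda=\{a,a',b,b'\}$.
\STATE Assign each landmark to itself, and every other point $v$ to a landmark
  $\lambda(v)$ nearest to $v$. Let the \emph{cells} $A,A',B,B'$ be the sets of
  points assigned to $a,a',b,b'$.
\STATE Form the \emph{candidates} $C_1=C(A\cup B)$ and $C_2=C(A\cup B')$.
\STATE \textbf{Output:} Those candidates whose consecutive triples all pass.
\end{algorithmic}
\end{algorithm}

As an example, take the vertices $0,\dots,7$ of a regular octagon with the
distance along its boundary. One possible list is $0,1,7,2,6,3,5,4$. The cells
are then $A=\{0,7\}$, $A'=\{1,2\}$, $B=\{5,6\}$ and $B'=\{3,4\}$. The candidates
are $(0,7,6,5,4,3,2,1)$ and $(0,7,3,4,5,6,2,1)$. The second is rejected, since
its triple $(5,6,2)$ violates \eqref{eq:rob} for $y=7$.

\subsection{Analysis of the landmark algorithm}

\begin{theorem}\label{thm:main}
For every dissimilarity, Algorithm~\ref{alg} outputs exactly the consistent
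cycles. It runs in $\Oh(n^2)$ time and uses $\Oh(n)$ space besides the input.
\end{theorem}

\begin{proof}
Let $C$ be a consistent cycle. We show that it is one of the two candidates.

For $i\ge1$, the point $x_i$ is nearest to $x_0$ in $\{x_i,\dots,x_{n-1}\}$, so
by Lemma~\ref{lem:near} it is the first or the last point of this set on the
path $C-x_0$. In other words, deleting $x_1,x_2,\dots$ in turn from this path
always removes an end of what remains. In particular $aa'$ and $bb'$ are edges
of $C$. Cutting these two edges leaves a path $P$ starting at $a$ and a path
$P'$ starting at $a'$. The indices increase along both, and one ends at $b$ and
the other at $b'$. Thus $C=C(P)$.

Now let $v\notin\Lambda$. The points that flank $v$ in $\Lambda$ are the two
ends of the path, $P$ or $P'$, that contains $v$. By Lemma~\ref{lem:near},
$\lambda(v)$ is one of them. So each cell lies on the same path as its landmark.
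Hence $P=A\cup B$ or $P=A\cup B'$, that is, $C=C_1$ or $C=C_2$.

By Lemma~\ref{lem:test}, the last line of the algorithm keeps exactly the
consistent candidates. It takes $\Oh(n^2)$ time. The sort takes $\Oh(n\log n)$
time and the other steps take $\Oh(n)$ time. Only a constant number of lists of
length $n$ are stored.
\end{proof}

The input need not be strict circular Robinson: the output is empty precisely
when it is not.

\subsection{The $Q$-tree of solutions}

Theorem~\ref{thm:main} solves the seriation problem. To put the answer in the
form given in \cite{ags}, we check that two solutions can only differ by the
reversal of an arc. Let $I=A\cup A'$ and $J=B\cup B'$. Each of these sets has at
least two points. If all of $I$ precedes all of $J$ in the sorted list, then
\begin{equation}\label{eq:flip}
  C_1=\big(A\up,\ \underbrace{B\up,\,(B')\down}_{J},\ (A')\down\big),
  \qquad
  C_2=\big(A\up,\ \underbrace{(B')\up,\,B\down}_{J},\ (A')\down\big),
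\end{equation}
so $C_2$ is obtained from $C_1$ by reversing the arc $J$.

\begin{lemma}\label{lem:flip}
If some $u\in J$ precedes some $v\in I$ in the sorted list, then comparing
$\dd(v,u)$ with $\dd(v,\lambda(v))$ identifies a candidate that is not
consistent. In particular, if both candidates are consistent, then
\eqref{eq:flip} holds.
\end{lemma}

\begin{proof}
The list begins with $a,a'\in I$ and ends with $b,b'\in J$, so $u$ and $v$ are
not landmarks. Let $S=\Lambda\cup\{u\}$, and cut both candidates at $aa'$ and
$bb'$. In one candidate $u$ and $v$ lie on different paths, so $u$ does not
flank $v$ in $S$. In the other, the points $\lambda(v),u,v,\lambda(u)$ lie on
one path in this order, so $\lambda(v)$ does not flank $v$ in $S$. But one of
$u$ and $\lambda(v)$ is nearest to $v$ in $S$, and the comparison tells us
which. The corresponding candidate is not consistent, by Lemma~\ref{lem:near}.
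\end{proof}

\begin{corollary}[The theorem of Armstrong, Guzm\'an and Sing Long]
\label{cor:tree}
Given the matrix $D$ of a strict circular Robinson dissimilarity, with the
points in any order, one can compute in $\Oh(n^2)$ time a $Q$-tree $\mathcal T$
such that $\Sol(D)=\Dih_n\circ S(\mathcal T)$.
\end{corollary}

\begin{proof}
If Algorithm~\ref{alg} outputs one cycle, attach its points in order to a single
root. If it outputs two, then \eqref{eq:flip} holds. Attach the points of $C_1$
in order to the root, and group those of $J$ under one further node. Then
$S(\mathcal T)$ consists of the two lists in \eqref{eq:flip} and their
reversals.
\end{proof}

The quadratic time is spent only on verification, and most of it is unnecessary
when a solution is known to exist. This gives the running time of \cite{ccnp};
the proof is in Appendix~\ref{app:fast}.

\begin{corollary}\label{cor:fast}
If $\dd$ is known to be strict circular Robinson, then all consistent cycles,
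and the tree $\mathcal T$, can be computed in $\Oh(n\log n)$ time from $\Oh(n)$
entries of $D$.
\end{corollary}

\section{Behavior for large samples}\label{sec:random}

We turn to the sampling model of \cite[Section~6]{ags}. Identify $[0,1)$ with a
circle, and let $\Arc(s,t)=\min\{|s-t|,1-|s-t|\}$.

\begin{assumption}\label{ass}
The dissimilarity $\dd$ on $[0,1)$ satisfies \eqref{eq:rob} whenever $y,p,q,r$
are distinct and occur in this order around the circle. Moreover, there are
$L\ge\ell>0$ such that $\ell\Arc(s,t)\le\dd(s,t)\le L\Arc(s,t)$ for all $s,t$.
\end{assumption}

Let $\X$ consist of $n$ independent uniform points of $[0,1)$, and let $D_{\X}$
be their dissimilarity matrix. The \emph{true cycle} is their arrangement on the
circle. The spread of a set $S$ of orderings is measured by
\[
  \diam(S)=\max_{\pi_1,\pi_2\in S}\ \min_{\hat\pi_1\in\Dih_n\circ\pi_1}
  \tau_K(\hat\pi_1,\pi_2),
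\]
where the Kendall-tau distance $\tau_K\in[0,1]$ is the fraction of pairs on
which two orderings disagree. It is shown in \cite{ags} that
$\mathbb E[\diam\Sol(D_{\X})]=\Oh\big(\frac{L+\ell}{\ell}\cdot\frac{\log n}{n}\big)$.
The following stronger statement is proved in Appendix~\ref{app:random}.

\begin{theorem}\label{thm:random}
Suppose that Assumption~\ref{ass} holds, and let $\kappa=L/\ell$. With
probability at least $1-ne^{-(n-1)/(5\kappa)}$, the true cycle is the only
consistent cycle. Consequently,
\[
  \mathbb E\big[\diam\Sol(D_{\X})\big]
  \le\min\big\{1,\ ne^{-(n-1)/(5\kappa)}\big\}
  \le\frac{10\,\kappa\log n}{n-1}.
\]
\end{theorem}

\appendix

\section{Proofs}\label{app:proofs}

\subsection{Proof of Corollary~\ref{cor:fast}}\label{app:fast}

Building the candidates takes $\Oh(n\log n)$ time and reads $\Oh(n)$ entries. By
Theorem~\ref{thm:main}, at least one of them is consistent. Scan the sorted list
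for a point of $J$ that precedes a point of $I$. If there is one,
Lemma~\ref{lem:flip} eliminates a candidate, and the other is the only solution.

Otherwise \eqref{eq:flip} holds, so the two candidates consist of the same two
paths $I$ and $J$, joined by two edges. A consecutive triple contained in one of
these paths belongs to both candidates, and passes because one of them is
consistent. Every other consecutive triple contains a joining edge, so each
candidate has at most four of them. Checking these takes $\Oh(n)$ time and
decides the consistency of each candidate, by Lemma~\ref{lem:test}. The tree is
then built in $\Oh(n)$ time as in Corollary~\ref{cor:tree}. \qed

\subsection{Proof of Theorem~\ref{thm:random}}\label{app:random}

Almost surely the sample points are distinct, and then the true cycle $C$ is
consistent. Let $\varepsilon$ be the length of the longest gap between
consecutive sample points on the circle. Suppose that there is a second
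consistent cycle $C'$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:flip}, $C$
splits into two arcs $I$ and $J$, each with at least two points, and $C'$ is
obtained by reversing $J$ or, equivalently, $I$.

Let $pq$ be an edge of $C$ with $p\in I$ and $q\in J$, and let $q'$ be the other
end of $J$. Take any $z\in I\setminus\{p\}$. The points that flank $p$ in
$\{z,q,q'\}$ are $z$ and $q$ in $C$, and they are $z$ and $q'$ in $C'$. By
Lemma~\ref{lem:near}, the nearest one must be $z$. Hence
\[
  \ell\Arc(p,z)\le\dd(p,z)\le\dd(p,q)\le L\varepsilon .
\]
So all of $I$ lies within arc distance $\kappa\varepsilon$ of $p$. By symmetry,
all of $J$ lies within $\kappa\varepsilon$ of $q$, and the whole sample lies
within $(\kappa+1)\varepsilon$ of $p$. The point of the circle opposite to $p$
is within $\varepsilon/2$ of a sample point. Therefore
$\frac12\le(\kappa+\frac32)\varepsilon\le\frac52\kappa\varepsilon$, that is,
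$\varepsilon\ge1/(5\kappa)$.

For $t\in(0,1)$, the gap that follows a given sample point has length at least
$t$ with probability $(1-t)^{n-1}\le e^{-(n-1)t}$. A union bound with
$t=1/(5\kappa)$ proves the first claim. The diameter is $0$ when there is only
one consistent cycle and is at most $1$ otherwise, which gives the first
inequality. For the second, if $n-1\ge10\kappa\log n$ then
$ne^{-(n-1)/(5\kappa)}\le1/n$, and if not then $10\kappa\log n/(n-1)>1$. \qed

\end{document}
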